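\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmint}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Equations of Sasakian cones and K-stability]
{Equations of Sasakian cones, constant scalar curvature and K-stability}
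\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C. Tipler and C. van Coevering that a K-polystable small deformation of a constant scalar curvature Sasakian manifold admits a constant scalar curvature structure. We deform the polynomial equations of the cone rather than its complex structure. The Kuranishi slice is then replaced by a linear subspace, and one parameter subgroups give test configurations directly. The metric is found by minimizing a function on a compact subset of this subspace.
\end{abstract}

\maketitle

\section{Introduction}

The program of S.-T. Yau~\cite{Yau93}, G. Tian~\cite{Tia97} and S. Donaldson~\cite{Don02} relates constant scalar curvature K\"ahler metrics on a polarized manifold to its algebraic degenerations. In Sasakian geometry the polarization is a Reeb field $\xi$, and the variety which degenerates is the affine cone $Y$ over the manifold. T. Collins and G. Sz\'ekelyhidi~\cite{ColSze} defined K-stability for the pair $(Y,\xi)$, allowing $\xi$ to be irregular, and showed that the cone over a constant scalar curvature Sasakian (cscS) manifold is K-semistable.

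Near a known solution there is a converse, due to C. Tipler and C. van Coevering~\cite{TvC}. Write $\cS(\xi,\bar J)$ for the set of Sasakian structures with Reeb field $\xi$ and transverse complex structure $\bar J$.

\begin{thmint}\label{thmint:main}
Let $(M,\eta,\xi,\Phi_0)$ be a compact cscS manifold. Let $(M,\eta,\xi,\Phi)$ be Sasakian, with transverse complex structure $\bar J$ and with $\Phi$ sufficiently close to $\Phi_0$ in $C^3$. If its polarized cone is K-polystable, then $\cS(\xi,\bar J)$ contains a cscS structure.
\end{thmint}

There is no assumption on the regularity of $\xi$, on the automorphism group, or on obstructions to deformation. The purpose of this article is to give a simpler proof. We deduce the theorem from the following statement, which also recovers the semistability theorem of~\cite{TvC}.

\begin{thmint}\label{thmint:deg}
The cone of every Sasakian structure $(\eta,\xi,\Phi)$ sufficiently close to $(\eta,\xi,\Phi_0)$ has a test configuration with zero Donaldson-Futaki invariant whose central fiber, away from the vertex, is the cone over a cscS manifold. Moreover, the cone of $\Phi$ is K-semistable.
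\end{thmint}

The proof in~\cite{TvC} follows the K\"ahler case, treated by G. Sz\'ekelyhidi~\cite{Sze10} and T. Br\"onnle~\cite{Bro11}. One constructs a Kuranishi slice for the formal complexification of the contactomorphism group, perturbs it by diffeomorphisms of finite regularity, and restricts an infinite dimensional moment map to it. A disc in the slice must then be made into an algebraic test configuration. E. Inoue~\cite{Ino19} developed this method for K\"ahler-Ricci solitons. A. Ortu~\cite{Ort24} repaired a gap in~\cite{Sze10} and gave a new proof in the K\"ahler case, which combines the Kuranishi family, the moment map of R. Dervan and M. Hallam~\cite{DerHal}, and the convergence and stability of the moment map flow. X. Chen and S. Sun~\cite{CheSun14} obtained the degeneration, in the K\"ahler case, from the Calabi flow.

Our proof uses no Kuranishi theory, no non-integrable structures, no moment map theorem and no flow. We write the cscS cone as $F_0=0$, for a polynomial map $F_0$ which is equivariant under the automorphism group $G$. Every nearby cone has an equation $F_0+z=0$, with $z$ in a fixed representation $N$ of $G$. It is then evident that points of one $G^\C$-orbit give isomorphic cones, and that one parameter subgroups give test configurations. The implicit function theorem leaves a finite dimensional obstruction $\mu(z)$ to constant scalar curvature. The second variation formula for the K-energy shows that $\mu$ is monotone along orbits, and it follows that the minimum of $|\mu|$ on a closed orbit is zero.

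Several ideas come from earlier work. The reduction to finite dimensional geometric invariant theory (GIT) is that of~\cite{Sze10,Bro11,TvC}, and as in~\cite{DerHal,Ort24} we perturb the potential and leave the complex structure alone. Linear slices in Hilbert schemes were used to produce test configurations by Donaldson~\cite{Don12}, and for cones by Donaldson and Sun~\cite{DonSun17}. The monotonicity of $\mu$ is a version of the positivity of the Weil-Petersson form~\cite{FujSch90}. What we add is that the analysis can be done directly on the space of equations, where this positivity follows from a short compactness argument.

\section{Background on Sasakian cones, scalar curvature and K-stability}

\subsection{Sasakian structures}\label{subsec:cones}

We refer to~\cite{BoyGal08} for Sasakian geometry. Throughout, $M$ is compact and connected, of dimension $2m+1\geq 3$. A Sasakian structure $(\eta,\xi,\Phi)$ determines a complex structure $I$ on the cone $C=\R_+\times M$, with $\xi=I(r\partial_r)$ and $\eta=d^c\log r$, where $d^cu=-du\circ I$. We call the action of $\R_+$ \emph{scaling}, and denote by $T$ the compact torus generated by $\xi$. Isomorphisms of cones are required to preserve $\xi$. A form is \emph{basic} if it is annihilated by $\iota_\xi$ and $\cL_\xi$.

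A \emph{potential} on $C$ is a function $u=\log r+\phi$, with $\phi$ basic, such that
\begin{equation}\label{eq:metric}
g_u=\tfrac12\,dd^cu(\cdot,I\cdot)+d^cu\otimes d^cu
\end{equation}
is positive definite on $M=C/\R_+$. Then $g_u$ is the metric of a structure in $\cS(\xi,\bar J)$ with contact form $d^cu$. We call $C$ a \emph{cscS cone} if some $g_u$ has constant scalar curvature. Isomorphisms carry potentials to potentials, so they preserve this property.

Let $R_\lambda$ be the space of holomorphic functions on $C$ of \emph{degree} $\lambda$, that is, with $\xi f=i\lambda f$. The ring $R=\bigoplus_{\lambda\geq0}R_\lambda$ is finitely generated, $R_0=\C$, and $Y=\operatorname{Spec}R=C\cup\{0\}$ is the normal affine cone over $M$ (see~\cite[Section 2]{ColSze}). Let $\xi$ act linearly on $\C^n$ with positive weights, and let $Y'\subset\C^n$ be an invariant closed subscheme such that $Y'\setminus\{0\}$ is smooth and isomorphic to $C$. Then $Y$ is the normalization of $Y'$, and the finite map $Y\to Y'$ is an isomorphism off the vertex. Hence
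\begin{equation}\label{eq:high}
\C[Y']\longrightarrow R\quad\text{is bijective in all large degrees.}
\end{equation}

\subsection{Transverse scalar curvature}

Fix a potential $u$. Write $s$, $\bar s$ and $dv$ for the scalar curvature of $g_u$, its average and the volume form. The transverse scalar curvature is $s^T=s+2m$, and $\bar s$ is independent of $u$. A real basic function $h$ has a contact vector field $X_h$, which we regard as the field on $C$ defined by
\begin{equation}\label{eq:ham}
du(X_h)=0,\qquad d^cu(X_h)=h,\qquad \iota_{X_h}dd^cu=-dh .
\end{equation}
It is invariant under $T$ and scaling, and $dd^cu(X_h,IX_h)=\frac12|dh|^2$. Put
\[ \cP h=\cL_{X_h}I=\cL_{X_h}\Phi. \]
Thus $\cP h=0$ exactly when $X_h$ is an infinitesimal automorphism of the Sasakian structure. The Lichnerowicz operator $\cP^*\cP$ is transversely elliptic, so the usual Fredholm theory applies to it on basic functions~\cite{ElK90}.

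Along a path of potentials the standard variation formulas (see~\cite{BoyGalSim08}) read
\begin{equation}\label{eq:first}
\dot s=-\cP^*\cP\dot u+\tfrac12\langle ds,d\dot u\rangle,\qquad
\tfrac{d}{dt}\,dv=\tfrac12\Delta\dot u\,dv,
\end{equation}
where $\Delta=\operatorname{div}\operatorname{grad}$. One integration by parts gives Mabuchi's formula~\cite{Mab87} for the second variation of the K-energy:
\begin{equation}\label{eq:second}
\frac{d}{dt}\int_M\dot u\,(\bar s-s)\,dv
=\|\cP\dot u\|_{L^2}^2+\int_M\bigl(\ddot u-\tfrac12|d\dot u|^2\bigr)(\bar s-s)\,dv .
\end{equation}

We also need the deformation invariance of the Futaki invariant. We include the usual equivariant Chern-Weil argument (cf.~\cite{FutMor85,DerHal}). Let $\nu=TM/\R\xi$.

\begin{lem}\label{lem:futaki}
Let $(\eta_k,\xi,\Phi_k)$, $k=0,1$, be Sasakian structures on $M$ preserved by a vector field $a$. Suppose that the projection $\nu^{1,0}_1\to\nu^{1,0}_0$ is an isomorphism. Then $\int_M\eta_k(a)(\bar s_k-s_k)\,dv_k$ does not depend on $k$.
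\end{lem}

\begin{proof}
On basic $a$-invariant forms, $d_a=d-\iota_a$ is a derivation of square zero. Basic forms of degree $2m+1$ vanish. So the functional $\sigma\mapsto\int_M\eta_k\wedge\sigma$ is independent of $k$, and by Stokes' theorem it kills the image of $d_a$.

Put $h_k=\eta_k(a)$ and $\Omega_k=d\eta_k-h_k$. Let $\nabla^k$ be the transverse Levi-Civita connection on $\Lambda^m\nu_k^{1,0}$. Its curvature $\Theta_k$ is a multiple of the transverse Ricci form. The function $f_k=\nabla^k_a-\cL_a$ is a multiple of $\Delta h_k$, so it has integral zero. Put $\Psi_k=\Theta_k-f_k$. Both $\Omega_k$ and $\Psi_k$ are $d_a$-closed. The projection identifies the two line bundles, compatibly with $\xi$ and $a$, and
\[ \Omega_1-\Omega_0=d_a(\eta_1-\eta_0),\qquad \Psi_1-\Psi_0=d_a(\nabla^1-\nabla^0), \]
where both 1-forms are basic and invariant. Therefore the values of our functional on $\Omega_k^m$, $\Omega_k^{m+1}$, $\Omega_k^{m-1}\Psi_k$ and $\Omega_k^m\Psi_k$ do not depend on $k$. Up to nonzero universal constants, they are the integrals of $1$, $h_k$, $s_k^T$ and $h_ks_k^T$ against $dv_k$.
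\end{proof}

\subsection{K-stability for polarized cones}\label{subsec:K}

We use the definitions of~\cite{ColSze}, with the sign convention of~\cite{TvC}. A $T$-equivariant \emph{test configuration} for $Y$ consists of homogeneous functions $f_1,\dots,f_n$ generating $R$ in large degrees, and an integer weight for each of them. The functions map $Y$ to $\C^n$, and the weights define an action $\rho$ of $\C^*$ on $\C^n$, with generator $\upsilon$. The \emph{central fiber} $\cY_0$ is the flat limit, as $\tau\to0$, of the translates $\cY_\tau$ of the image of $Y$ by $\rho(\tau)$.

The Donaldson-Futaki invariant $\Fut(\cY_0,\xi,\upsilon)$ is read off from the polar part of the equivariant Hilbert series of $\cY_0$. It is linear in $\upsilon$, and depends only on the large degrees of $\C[\cY_0]$. The cone is \emph{K-semistable} if $\Fut\leq0$ for all test configurations. It is \emph{K-polystable} if in addition equality holds only for \emph{product} configurations, those with $\cY_0\cong Y$. We will use this isomorphism only away from the vertices, so it does not matter whether one first normalizes the test configuration.

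The main theorem of~\cite{ColSze} states that for every potential and every test configuration
\begin{equation}\label{eq:CS}
\|\upsilon\|_\xi\,\|s-\bar s\|_{L^2}\geq c(m)\Fut(\cY_0,\xi,\upsilon),
\end{equation}
where $c(m)>0$ and the norm $\|\upsilon\|_\xi$ is independent of the potential. Suppose that $\upsilon$ generates a $\C^*$-action on $Y$ commuting with $\xi$. Applying \eqref{eq:CS} to the product configurations given by $\pm\upsilon$, we get
\begin{equation}\label{eq:vanish}
\Fut(Y,\xi,\upsilon)=0\quad\text{if $C$ is a cscS cone.}
\end{equation}

\section{Deformations and stability}

Fix a cscS manifold $(M,\eta,\xi,\Phi_0)$ with cone $C_0$, and a H\"older exponent $0<\alpha<1$. Let $G$ be the identity component of $\Aut(M,\eta,\xi,\Phi_0)$, with Lie algebra $\g$. This group is compact and contains $T$ in its center. We give $\g$, and all representations of $G$ below, invariant inner products. The letter $\Phi$ denotes a Sasakian structure $(\eta,\xi,\Phi)$, with cone $C(\Phi)$ and ring $R(\Phi)$, and $\Phi\to\Phi_0$ refers to the $C^3$ topology.

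\subsection{Equations of the cone}

We first show that functions of large degree survive deformation. This is the familiar consequence of Kodaira vanishing (compare~\cite{Lem92}).

\begin{lem}\label{lem:functions}
There is $\lambda_0>0$ with the following property. For each $\lambda\geq\lambda_0$ and $\Phi$ close enough to $\Phi_0$, there is an isomorphism $\Pi_\Phi:R_\lambda(\Phi_0)\to R_\lambda(\Phi)$, and $\Pi_\Phi f\to f$ in $C^1(M)$ as $\Phi\to\Phi_0$.
\end{lem}

\begin{proof}
Let $\delb_\Phi$ be the tangential Cauchy-Riemann operator on $M$, and $\Box_\Phi$ its Laplacian on $(0,1)$-forms. Say that a form has weight $\lambda$ if $\cL_\xi$ acts on it by $i\lambda$. Restriction to $M$ identifies $R_\lambda(\Phi)$ with the functions of weight $\lambda$ in $\ker\delb_\Phi$.

In a chart of the Reeb foliation, forms of weight $\lambda$ are forms with values in a holomorphic line bundle with curvature form $\lambda\,d\eta$. On such $(0,1)$-forms the Bochner-Kodaira formula gives $\Box_{\Phi_0}\geq c\lambda-c'$, with $c>0$ and $c'$ independent of $\lambda$. So for all $\lambda$ beyond some $\lambda_0$, the self-adjoint elliptic operator
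\[ L_\Phi=\Box_\Phi-(\cL_\xi-i\lambda)^2:C^{2,\alpha}\longrightarrow C^{0,\alpha} \]
is invertible at $\Phi_0$. Identifying the bundles of $(0,1)$-forms by projection, we see that it stays invertible for nearby $\Phi$. On $C^{1,\alpha}$ functions of weight $\lambda$, the operator $\Pi_\Phi=1-\delb_\Phi^*L_\Phi^{-1}\delb_\Phi$ is the Hodge projection onto $R_\lambda(\Phi)$, and it is norm continuous in $\Phi$. A projection close to $\Pi_{\Phi_0}$ maps the image of $\Pi_{\Phi_0}$ isomorphically onto its own image.
\end{proof}

The ring $\C\oplus\bigoplus_{\lambda\geq\lambda_0}R_\lambda(\Phi_0)$ has finite codimension in $R(\Phi_0)$. It is therefore generated by
\[ V^*=\bigoplus_{\lambda_0\leq\lambda\leq\lambda_1}R_\lambda(\Phi_0) \]
for some $\lambda_1$, and evaluation embeds $C_0$ as a closed submanifold of $V\setminus\{0\}$. Its ideal $\cJ\subset\C[V]$ is generated by $E^*=\bigoplus_{\lambda_0\leq\lambda\leq\lambda_2}\cJ_\lambda$ for some $\lambda_2$. Evaluation now gives a $G$-equivariant polynomial map
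\[ F_0:V\longrightarrow E \]
with zero set $C_0\cup\{0\}$, and $\ker dF_0=TC_0$ along $C_0$. Note that $V^*$ and $E^*$ are sums of \emph{entire} graded pieces.

Let $W$ be the finite dimensional space of $T$-equivariant polynomial maps $V\to E$. The group $\Gamma=\GL(V)^T\times\GL(E)^T$ of linear maps commuting with $T$ acts on $W$ by change of coordinates. The tangent space to the orbit of $F_0$ consists of the maps
\[ x\mapsto A'F_0(x)-(dF_0)_x(Ax),\qquad A\in\End(V)^T,\quad A'\in\End(E)^T. \]
Let $N\subset W$ be its orthogonal complement. This is a representation of $G^\C$ on which $T$ acts trivially. An element of $W$ vanishing on $C_0$ has its components in $E^*$, so it is of the form $A'F_0$. Hence, for $w\in N$ and $A\in\End(V)^T$,
\begin{equation}\label{eq:transverse}
(dF_0)_x(Ax)+w(x)=0\ \text{ for all }x\in C_0\quad\Longrightarrow\quad w=0 .
\end{equation}

\subsection{Construction of the linear slice}

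For $z\in N$ put
\[ F_z=F_0+z,\qquad C_z=F_z^{-1}(0)\setminus\{0\},\qquad Z=\{z\in N:\dim_\C C_z\geq m+1\}. \]
For $\gamma\in G^\C$ we have $F_{\gamma z}(\gamma x)=\gamma F_z(x)$. So $\gamma C_z=C_{\gamma z}$, and $Z$ is $G^\C$-invariant.

For $p\in M\subset C_0$, let $n_p\subset V$ be the orthogonal complement of $T_pC_0$. For small $\epsilon$, scaling the points $p+v$ with $v\in n_p$ and $|v|<\epsilon$ sweeps out a tubular neighborhood $\pi:\cV\to C_0$. The projection $\pi$ commutes with $G$ and with scaling.

From now on $B\subset N$ is a closed ball centered at $0$, which we shrink finitely many times. All objects are defined on a neighborhood of $B$.

\begin{prop}\label{prop:slice}
For suitable $\epsilon$ and $B$ the following hold.
\begin{enumerate}
\item[(i)] There is a smooth $G$-equivariant family of sections $j_z:C_0\to\cV$ of $\pi$, $z\in B$, commuting with scaling, with $j_0$ the inclusion. The set $Z\cap B$ is closed. For $z\in Z\cap B$ we have $C_z=j_z(C_0)$, and the scheme $\{F_z=0\}$ is smooth away from $0$.
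\item[(ii)] For $\Phi$ close to $\Phi_0$ there is $z\in Z$ with $C(\Phi)\cong C_z$, and $z\to0$ as $\Phi\to\Phi_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $z=0$, the map $n_p\to n_p$ given by $v\mapsto(dF_0)_p^*\,F_z(p+v)$ has invertible derivative at $v=0$. So for small $\epsilon$, and then small $z$, it has a unique zero $v(p,z)$ with $|v|<\epsilon$. This zero is smooth in $(p,z)$ and $G$-equivariant. Set $j_z(p)=p+v(p,z)$ and extend by scaling.

Since $(V\setminus\{0\})/\R_+$ is compact, $C_z\subset\cV$ for small $z$, and therefore $C_z\subset j_z(C_0)$. Also $\dim\ker dF_z\leq m+1$ along $j_z(C_0)$ for small $z$. If $z\in Z$, the scheme $\{F_z=0\}\setminus\{0\}$ is thus smooth of dimension $m+1$ along one of its components. That component is open and closed in the connected manifold $j_z(C_0)$, so it is all of it. It follows that $Z\cap B$ is defined by the closed condition $F_z\circ j_z=0$.

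(ii) Applying Lemma~\ref{lem:functions} to the coordinate functions gives $T$-equivariant holomorphic maps $C(\Phi)\to V$, which converge in $C^1(M)$ to the inclusion of $C_0$. For $\Phi$ near $\Phi_0$ they are closed embeddings into $V\setminus\{0\}$. For $\lambda_0\leq\lambda\leq\lambda_2$ the restriction map $\C[V]_\lambda\to R_\lambda(\Phi)$ is onto at $\Phi_0$, and its target has constant dimension. So its kernel converges to $\cJ_\lambda$. Projecting $\cJ_\lambda$ onto this kernel, for each $\lambda$, gives $F_\Phi\in W$ which vanishes on $C(\Phi)$ and converges to $F_0$.

By the choice of $N$, the map $\Gamma\times N\to W$, $(\gamma,z)\mapsto\gamma F_z$, is a submersion at $(1,0)$. So $F_\Phi=\gamma F_z$ with $z\to0$. After a linear change of coordinates, $C(\Phi)$ is then a closed submanifold of $C_z$ of dimension $m+1$. Hence $z\in Z$, and $C(\Phi)=C_z$ by (i).
\end{proof}

\subsection{Reduction to finite dimensional GIT}

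For a basic function $\phi$ on $M$, let $U_\phi=\pi^*(\log r+\phi)$. Formula \eqref{eq:metric} with $u=U_\phi$ defines a symmetric tensor on the open set $\cV\subset V$. Let $g(z,\phi)$ be its pullback to $M$ by $j_z$. For small $(z,\phi)$ this is a $T$-invariant Riemannian metric. When $z\in Z$, it is the Sasakian metric of the potential $U_\phi|_{C_z}$. We make no geometric use of it for other $z$, but having it on all of $B$ lets us ignore the singularities of $Z$.

Since $\pi\circ j_z$ is the identity, the value of $g(z,\phi)$ at $p$ is a smooth function of $z$ and of the 2-jet of $\phi$ at $p$. So its Riemannian scalar curvature is a smooth map from a neighborhood of zero in $N\times C_b^{6,\alpha}$ to $C_b^{2,\alpha}$, where the subscript means basic. By \eqref{eq:first}, the derivative in $\phi$ at the origin is $-\cP^*\cP$. Its kernel is
\[ \h=\{\eta(a):a\in\g\}\cong\g, \]
which contains the constants, and it is invertible on the $L^2$-orthogonal complement of $\h$. The implicit function theorem gives a smooth map $z\mapsto\phi_z\in\h^\perp$, with $\phi_0=0$, such that the scalar curvature $s_z$ of $g_z=g(z,\phi_z)$ satisfies
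\begin{equation}\label{eq:reduced}
s_z\in\h .
\end{equation}
For $z\in Z$, this is an elliptic equation with smooth right hand side in each foliation chart, so $\phi_z$ is smooth.

By uniqueness in the implicit function theorem, the $C^6$ function $U(x,z)=U_{\phi_z}(x)$ on $\cV\times B$ is $G$-invariant. An element $a\in\g$ generates the vector field $\ba=(ax,az)$ on $V\times N$. Put $h_a=d^cU(\ba)$, where $d^c$ is taken in both variables. Since $\cL_\ba d^cU=0$,
\begin{equation}\label{eq:total}
dU(\ba)=0,\qquad d^cU(\ba)=h_a,\qquad\iota_\ba dd^cU=-dh_a .
\end{equation}
Let $h_{a,z}(p)=h_a(j_z(p),z)$ for $p\in M$, so that $h_{a,0}=\eta(a)$. Define a smooth map $\mu:B\to\g$, with $\mu(0)=0$, by
\[ \langle\mu(z),a\rangle=\int_Mh_{a,z}\,(\bar s_z-s_z)\,dv_z . \]

\begin{prop}\label{prop:mu}
After shrinking $B$, the following hold for all $z\in Z\cap B$ and $a\in\g$.
\begin{enumerate}
\item[(i)] If $\mu(z)=0$, then $g_z$ is a cscS metric.
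\item[(ii)] If $az=0$, then $\langle\mu(z),a\rangle=0$.
\item[(iii)] If $az\neq0$, then $\frac{d}{dt}\big|_{t=0}\langle\mu(e^{-ita}z),a\rangle>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The pairing $(a,f)\mapsto\int_Mh_{a,z}f\,dv_z$ of $\g$ with $\h$ is nondegenerate for $z=0$, and hence for small $z$. By \eqref{eq:reduced} we may take $f=\bar s_z-s_z$.

(ii) If $az=0$, then $j_z$ commutes with the flow of $a$. So $a$ preserves the Sasakian structure of $g_z$, and $h_{a,z}$ is the value on $a$ of its contact form. For small $z$, Lemma~\ref{lem:futaki} gives $\langle\mu(z),a\rangle=\langle\mu(0),a\rangle=0$.

(iii) Consider the potentials $u_t(x)=U(e^{-ita}x,e^{-ita}z)$ on $C_z$. The map $e^{-ita}$ identifies $g_{u_t}$ with $g_{e^{-ita}z}$, and $\dot u_t$ with $-dU(I\ba)=h_a$. So the derivative in (iii), which we call $D$, is given by \eqref{eq:second} at $t=0$.

Let $h=\dot u_0$ and let $X=X_h$ be its contact field on $C_z$. Along $C_z\times\{z\}$ write
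\[ \bH=\ba-(X,0)=(H,w),\qquad H=ax-X,\quad w=az . \]
Let $Q$ be the symmetric form $dd^cU(\cdot,I\cdot)$. Subtracting \eqref{eq:ham} from \eqref{eq:total}, and differentiating the identity $F_{\gamma z}(\gamma x)=\gamma F_z(x)$, we obtain
\begin{equation}\label{eq:H}
dU(\bH)=d^cU(\bH)=0,\qquad Q(\bH,TC_z)=0,\qquad dF_z(H)+w(x)=0 .
\end{equation}
By \eqref{eq:total} we have $\ddot u_0=-dh_a(I\ba)=Q(\ba,\ba)$. Therefore
\[ \ddot u_0-\tfrac12|d\dot u_0|^2=Q(\ba,\ba)-Q(X,X)=Q(\bH,\bH). \]

At each point, \eqref{eq:H} is a system of linear equations in $(H,w)$. When $z=0$ and $w=0$ it forces $H=0$: the last equation makes $H$ tangent to $C_0$, and the others make it orthogonal to $C_0$ for the metric $du_0^2+g_{u_0}$. The coefficients of the system are continuous in $z$, and $M$ is compact. So for small $z$ we have $|H|\leq c|w|$ on $j_z(M)$, and
\begin{equation}\label{eq:D}
D\geq\|\cP h\|_{L^2}^2-c'\,|w|^2\sup_M|s_z-\bar s_z| ,
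\end{equation}
with $c$ and $c'$ independent of $z$ and $a$. Moreover, regard $X$ and $H$ as maps $C_z\to V$. As $x\mapsto ax$ is complex linear,
\begin{equation}\label{eq:CR}
dH\circ I-i\,dH=i\,dX-dX\circ I=\cL_XI=\cP h .
\end{equation}

Suppose now that (iii) fails on every ball. Then there are $z_k\to0$ in $Z$ and $a_k\in\g$ with $|w_k|=1$ and $D_k\leq0$. Since $s_0$ is constant, \eqref{eq:D} gives $\|\cP h_k\|_{L^2}\to0$. The maps $H_k\circ j_{z_k}:C_0\to V$ commute with $T$ and scaling, and are uniformly bounded on $M$. Along a subsequence they converge weakly in $L^2_{loc}$ to an equivariant map $H_\infty$, and $w_k$ converges to a unit vector $w\in N$.

The complex structures $j_{z_k}^*I$ converge smoothly to that of $C_0$. So by \eqref{eq:CR}, $H_\infty$ is a weak solution of the Cauchy-Riemann equations, and is holomorphic. If $\ell\in V^*$ has degree $\lambda$, then $\ell\circ H_\infty\in R_\lambda(\Phi_0)\subset V^*$. Thus $H_\infty(x)=Ax$ for some $A\in\End(V)^T$. In the limit the last equation of \eqref{eq:H} becomes $dF_0(Ax)+w(x)=0$ on $C_0$. This contradicts \eqref{eq:transverse}.
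\end{proof}

The ball $B$ is now fixed. We recall the Hilbert-Mumford theorem~\cite{Bir71,Kem78}. For each $z\in N$ there is a one parameter subgroup $\rho:\C^*\to G^\C$ such that
\begin{equation}\label{eq:HM}
z'=\lim_{\tau\to0}\rho(\tau)z\quad\text{exists and has a closed $G^\C$-orbit.}
\end{equation}
Conjugating $\rho$ by an element of its parabolic subgroup, we may assume that $\rho(S^1)\subset G$. Then $\rho(e^t)=e^{-ita}$ for some $a\in\g$. The weight spaces of $\rho$ are orthogonal, so $|\rho(\tau)z|\leq|z|$ for $|\tau|\leq1$. Invariant polynomials separate closed orbits, so $z'=0$ if each of them takes the same value at $z$ and at $0$.

\begin{prop}\label{prop:GIT}
If $z\in Z$ is small enough and its $G^\C$-orbit is closed, then this orbit contains a zero of $\mu$ in the interior of $B$. In particular, $C_z$ is a cscS cone.
\end{prop}

\begin{proof}
Let $y$ minimize $|\mu|$ on the compact set $G^\C z\cap B$. If $y$ is interior to $B$, put $a=\mu(y)$. Then
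\[ 0=\tfrac{d}{dt}\big|_{t=0}|\mu(e^{-ita}y)|^2=2\,\tfrac{d}{dt}\big|_{t=0}\langle\mu(e^{-ita}y),a\rangle . \]
Proposition~\ref{prop:mu}(iii) gives $ay=0$, and then (ii) gives $|\mu(y)|^2=0$. By (i), $C_z\cong C_y$ is a cscS cone.

It remains to exclude a sequence $z_k\to0$ with minimizers $y_k\in\partial B$. A subsequence of the $y_k$ would converge to some $y\in Z\cap\partial B$, and $\mu(y)=0$ because $|\mu(y_k)|\leq|\mu(z_k)|$. Every invariant polynomial $P$ satisfies $P(y)=\lim P(z_k)=P(0)$. So there is $a\in\g$ such that $e^{-ita}y$ stays in $Z\cap B$ for $t\leq0$ and tends to $0$ as $t\to-\infty$. As $y\neq0$, no point of this path is fixed by $a$. By (iii), the function $\langle\mu(e^{-ita}y),a\rangle$ is strictly increasing on $(-\infty,0]$. But it tends to $0$ at $-\infty$ and vanishes at $t=0$, a contradiction.
\end{proof}

\subsection{Deformations and K-stability}

We can now prove Theorems~\ref{thmint:deg} and~\ref{thmint:main}, in that order.

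\begin{thm}\label{thm:deg}
For $\Phi$ close enough to $\Phi_0$, the affine cone $Y$ of $\Phi$ has a $T$-equivariant test configuration such that $\cY_0\setminus\{0\}$ is a cscS cone and $\Fut(\cY_0,\xi,\upsilon)=0$. Moreover, $(Y,\xi)$ is K-semistable.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:slice}(ii) we may identify $C(\Phi)$ with $C_z$, where $z\in Z$ is small. Choose $\rho$ and $z'$ as in \eqref{eq:HM}. Then $|z'|\leq|z|$, and $z'\in Z$ because $Z\cap B$ is closed. By Proposition~\ref{prop:GIT}, $C_{z'}$ is a cscS cone.

Choose linear coordinates on $V$ diagonalizing both $T$ and $\rho$. By \eqref{eq:high} they generate $R(\Phi)$ in large degrees. With the weights of $\rho$ they form a test configuration, with $\cY_\tau=\rho(\tau)\overline{C_z}$ for $\tau\neq0$. The expression $F_{\rho(\tau)z}(x)$ is polynomial in $(x,\tau)$ and vanishes on this family, hence on its closure. So $\cY_0$ is a closed subscheme of $\{F_{z'}=0\}$, and by flatness it has dimension $m+1$. Away from $0$ the latter scheme is smooth and connected of that same dimension. Therefore $\cY_0\setminus\{0\}=C_{z'}$ as schemes. Now \eqref{eq:high} and \eqref{eq:vanish} give $\Fut(\cY_0,\xi,\upsilon)=0$.

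For the last assertion, let $\gamma z'$ be the zero of $\mu$ given by Proposition~\ref{prop:GIT}. The points $\gamma\rho(\tau)z$ lie in the orbit of $z$ and tend to $\gamma z'$. Their metrics come from potentials on $C(\Phi)$ and satisfy $\|s-\bar s\|_{L^2}\to0$. So \eqref{eq:CS} gives $\Fut\leq0$ for every test configuration.
\end{proof}

\begin{thm}\label{thm:main}
If $\Phi$ is close enough to $\Phi_0$ and $(Y,\xi)$ is K-polystable, then $\cS(\xi,\bar J)$ contains a cscS structure.
\end{thm}

\begin{proof}
The test configuration of Theorem~\ref{thm:deg} has zero Donaldson-Futaki invariant, so it is a product. Hence $C(\Phi)\cong\cY_0\setminus\{0\}$ is a cscS cone.
\end{proof}

\begin{rmk}
We have taken the isomorphism $\cY_0\cong Y$ of a product configuration to preserve $\xi$. The theorem also holds if one asks only for an isomorphism of schemes. In that case $\cY_0$ is normal, hence so is each $\cY_\tau$, and all the fibers are isomorphic to $Y$. Let $\mathfrak m$ be the ideal of the vertex, the only possible singular point. For fixed $k$ the algebras $\C[\cY_\tau]/\mathfrak m^k$, $\tau\in\C$, are isomorphic. So they form a connected family of $T$-invariant multiplications on one $T$-module $L$, lying in a single $\GL(L)$-orbit. Comparing tangent spaces shows that the $\GL(L)^T$-orbits are open in the $T$-fixed locus of this orbit. Thus the algebras are isomorphic as graded algebras. For large $k$, the ideals $\mathfrak m^k$ lie above the degrees of the generators and relations of $\C[\cY_0]$ and $\C[\cY_1]$. These two graded rings are therefore isomorphic, which gives an isomorphism $\cY_0\cong Y$ preserving $\xi$.
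\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bir71} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. (2) \textbf{93} (1971), 459--475.

\bibitem{BoyGal08} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{BoyGalSim08} C. P. Boyer, K. Galicki and S. R. Simanca, \emph{Canonical Sasakian metrics}, Comm. Math. Phys. \textbf{279} (2008), 705--733.

\bibitem{Bro11} T. Br\"onnle, \emph{Deformation constructions of extremal metrics}, Ph.D. thesis, Imperial College London, 2011.

\bibitem{CheSun14} X. Chen and S. Sun, \emph{Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. (2) \textbf{180} (2014), 407--454.

\bibitem{ColSze} T. C. Collins and G. Sz\'ekelyhidi, \emph{K-semistability for irregular Sasakian manifolds}, J. Differential Geom. \textbf{109} (2018), 81--109.

\bibitem{DerHal} R. Dervan and M. Hallam, \emph{The universal structure of moment maps in complex geometry}, arXiv:2304.01149.

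\bibitem{Don02} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{Don12} S. K. Donaldson, \emph{Stability, birational transformations and the K\"ahler-Einstein problem}, Surv. Differ. Geom. \textbf{17} (2012), 203--228.

\bibitem{DonSun17} S. K. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. \textbf{107} (2017), 327--371.

\bibitem{ElK90} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990), 57--106.

\bibitem{FujSch90} A. Fujiki and G. Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil-Petersson metrics}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 101--183.

\bibitem{FutMor85} A. Futaki and S. Morita, \emph{Invariant polynomials of the automorphism group of a compact complex manifold}, J. Differential Geom. \textbf{21} (1985), 135--142.

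\bibitem{Ino19} E. Inoue, \emph{The moduli space of Fano manifolds with K\"ahler-Ricci solitons}, Adv. Math. \textbf{357} (2019), 106841.

\bibitem{Kem78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{Lem92} L. Lempert, \emph{On three-dimensional Cauchy-Riemann manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 923--969.

\bibitem{Mab87} T. Mabuchi, \emph{Some symplectic geometry on compact K\"ahler manifolds, I}, Osaka J. Math. \textbf{24} (1987), 227--252.

\bibitem{Ort24} A. Ortu, \emph{Moment maps and stability of holomorphic submersions}, arXiv:2407.03246.

\bibitem{Sze10} G. Sz\'ekelyhidi, \emph{The K\"ahler-Ricci flow and K-polystability}, Amer. J. Math. \textbf{132} (2010), 1077--1090.

\bibitem{Tia97} G. Tian, \emph{K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

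\bibitem{TvC} C. Tipler and C. van Coevering, \emph{Deformations of constant scalar curvature Sasakian metrics and K-stability}, arXiv:1312.3686.

\bibitem{Yau93} S.-T. Yau, \emph{Open problems in geometry}, Proc. Sympos. Pure Math. \textbf{54}, Part 1, Amer. Math. Soc., 1993, 1--28.

\end{thebibliography}

\end{document}
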